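\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\breve{\mathbb{Q}}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tM}{\widetilde{\mathfrak{M}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Br}{Br}

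\title{A connected $p$-adic uniformizing domain for polarized K3 surfaces,
at every prime and in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>18d+4$, Kreutz uniformized the moduli space of K3 surfaces of degree
$2d$ with supersingular reduction by a collection of open subspaces of a local
Shimura variety. We show that for every prime $p$ and every $d$ this moduli
space is the quotient of a single, non-empty, geometrically connected domain
by an explicit $p$-arithmetic group. This group has finite index in the
stabilizer of the domain in the ambient $p$-adic Lie group. In particular, the
supersingular locus in the moduli space of polarized K3 surfaces is connected
in every characteristic and every degree. Connectedness is deduced from a
spectral gap for the graph of irreducible components of a Rapoport--Zink space
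and a count of roots.
\end{abstract}

\tableofcontents

\section*{Introduction: Uniformizing domains}
\addcontentsline{toc}{section}{Introduction: Uniformizing domains}

\subsection*{Complex and $p$-adic uniformization}

Let $\Lambda=U^{3}\oplus E_8(-1)^{2}$, and let $\Lambda_d$ be the orthogonal
complement of a primitive vector of square $2d$. Let $\fM_{2d}$ be the moduli
stack of K3 surfaces with a primitive ample class of square $2d$. Over
$\mathbb C$ it is an arithmetic quotient of a domain $\mathcal D^\circ$, which
is obtained from the period domain of $\Lambda_d$ by deleting the hyperplanes
orthogonal to roots. Since only hypersurfaces are deleted, $\mathcal D^\circ$
has two connected components, like the period domain itself.

Kreutz \cite{Kr} found a $p$-adic counterpart. For $p>18d+4$ and a large prime
power $n$ prime to $p$, he proved that the tube over the supersingular locus
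in the moduli space with level $n$ is
\begin{equation}\label{kreutz}
 M^{ss}_{2d,n}\cong\coprod_g\Gamma_g\backslash\cM_g^\circ .
\end{equation}
The $\cM^\circ_g$ are explicit open subspaces of the basic local Shimura
variety of $SO(\Lambda_d)$, one for each element $g$ of a finite set of double
cosets.

Besides the restriction on $p$, this leaves open the shape of the domains. The
complex argument for connectedness has no $p$-adic analogue, because what one
deletes are tubes, which have interior. In the special fibre one deletes
closed subsets from a scheme with infinitely many irreducible components.
These subsets can contain the intersection of two components, and even whole
components. So it is not clear that what remains is connected or, for small
$p$, that anything remains.

\subsection*{Results}

Let $p$ be any prime and $d\geq1$ any integer. Let $L$ be the
N\'eron--Severi lattice of a supersingular K3 surface over $k=\bar\F_p$,
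tensored with $\Z[1/p]$. Fix a primitive $\lambda\in L$ of square $2d$, and put
\[
 \Gamma=\{\gamma\in O(L):\gamma\lambda=\lambda\}
 \ \subset\ J=O(\lambda^\perp\otimes\Q_p).
\]
Let $\cM_d$ be the basic local Shimura variety of $SO(\Lambda_d)$ whose level
is the stabilizer of $\Lambda\otimes\Z_p$. Its points specialize to points $x$
of the Rapoport--Zink space of $SO(\Lambda)$, and each such $x$ determines a
$\Z$-lattice $N_x\subset L$. Let $Y^\circ$ be the locus where
\begin{center}
$\lambda$ is a primitive vector of $N_x$, and no root of $N_x$ is orthogonal
to $\lambda$.
\end{center}
Let $\cM_d^\circ\subset\cM_d$ be the tube over $Y^\circ$. We write
$\overline\fM_{2d,ss}\subset\fM_{2d,k}$ for the reduced supersingular locus
and $\fM^{ss}_{2d}$ for its tube, a rigid analytic stack over $\Qb$.

\begin{thm}[cf.\ Theorem \ref{unif}]\label{thmA}
For every $p$ and every $d$ there are isomorphisms
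\[
 \fM^{ss}_{2d}\cong[\Gamma\backslash\cM_d^\circ],\qquad
 \overline\fM_{2d,ss}\cong[\Gamma\backslash Y^\circ].
\]
\end{thm}

\begin{thm}[cf.\ Theorem \ref{conn} and Proposition \ref{symm}]\label{thmB}
For every $p$ and every $d$, the space $\cM_d^\circ$ has exactly two connected
components. They are geometrically connected and are exchanged by $\Gamma$.
The stabilizer of $\cM_d^\circ$ in $J$ is discrete and contains $\Gamma$ with
finite index.
\end{thm}

Let $\Omega$ be one of the two components, $\Gamma^+\subset\Gamma$ its
stabilizer, and $\Gamma^+(n)$ the kernel of the action of $\Gamma^+$ on $L/nL$.

\begin{cor}[cf.\ Corollary \ref{final}]
We have $\fM^{ss}_{2d}\cong[\Gamma^+\backslash\Omega]$. For $n\geq3$ prime to
$p$, every connected component of $M^{ss}_{2d,n}$ is isomorphic to
$\Gamma^+(n)\backslash\Omega$. The supersingular locus $\overline\fM_{2d,ss}$
is non-empty, of pure dimension $9$, and connected in codimension one.
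\end{cor}

\begin{rem}
\begin{enumerate}[(i)]
\item For $p\nmid2d$, the representatives $g$ in (\ref{kreutz}) can be chosen
so that every $\cM_g^\circ$ equals $\cM^\circ_d$. The dependence on $g$
pointed out in \cite{Kr} is therefore only a translation.
\item Primitivity of $\lambda$ in $N_x$ is automatic unless $p^2\mid d$. It has
no counterpart over $\mathbb C$ or in \cite{Kr}.
\item The assertion that the domain is stable only under a discrete subgroup
is made in \cite{Kr}. Theorem \ref{thmB} supplies a precise form and a proof.
\end{enumerate}
\end{rem}

\subsection*{Earlier work and method}

The bound $p>18d+4$ in \cite{Kr} comes from a theorem of Matsumoto \cite{Ma}.
A uniformization without an explicit domain was considered by Shen \cite{Sh}.
The crystalline Torelli theorem, including surjectivity, is due to Ogus
\cite{Og2} for $p\geq5$. Bragg and Lieblich \cite{BrL} extended it to $p=3$,
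and Rudakov and Shafarevich \cite{RS} treated $p=2$. Bragg and Yang \cite{BY}
used such results to study the image of the Kuga--Satake map for odd $p$. For
$p\nmid 2d$, the mere removal of the bound in (\ref{kreutz}) is essentially a
consequence of these works. To reach $p\mid2d$, we map directly to a smooth
Rapoport--Zink space of dimension $20$, which does not depend on $d$.

Our main contribution is Theorem \ref{thmB}. Howard and Pappas \cite{HP}
described the components of spinor Rapoport--Zink spaces for odd $p$. We know
of no earlier result on the connectedness of the part where the polarization
is ample. We regard the irreducible components as the vertices of a graph. By
a variant of the local method of Garland \cite{Ga} and \.Zuk \cite{Zu}, this
graph has spectral gap at least $0.49$, with coefficients in any orthogonal
representation of $\Gamma$. On the other hand, a new root appears along fewer
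than $24\%$ of the edges at any vertex. For $p=2$ this uses harmonic theta
series of Niemeier lattices, as in Venkov's work \cite{Ve}. The inequality
$2\cdot0.24<0.49$ then forces connectedness. The use of the permutation
representation on clusters in this last step is borrowed from Lyons and
Schramm \cite{LS}.

\section{Lattices and local Shimura varieties}

In this section we collect the group-theoretic input and define the domain.
References are \cite{RS}, \cite{Og1}, \cite{OM} and \cite{SW}. We put
$W=W(k)$ and $Q(v)=v^2/2$. A \emph{root} is a vector of square $-2$. A
subspace is \emph{singular} if the quadratic form vanishes on it.

\subsection{Supersingular lattices}

A K3 surface over an algebraically closed field of characteristic $p$ is
\emph{supersingular} if it has infinite height. By \cite{MP}, \cite{KM},
\cite{IIK} this is equivalent to having Picard rank $22$. Its N\'eron--Severi
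lattice is then even of signature $(1,21)$, the form $pQ$ is integral on its
dual, and its discriminant is $-p^{2\sigma}$ with $1\le\sigma\le10$. A lattice
with these properties is determined up to isometry by $\sigma$, and $\sigma=1$
occurs for a surface over $k$; see \cite{Ar}, \cite{RS}.

Let $N_1$ be the lattice with $\sigma=1$, and put $L=N_1[1/p]$ and
$V=L\otimes\Q$. The space $V\otimes\Q_p$ is the sum of nine hyperbolic planes
and the anisotropic space of dimension four. The lattice $N_1$ splits off
$U\oplus E_8(-1)^2$ by \cite[Cor.\ 1.13.5]{Ni}. We take for $\lambda$ a
primitive vector of square $2d$ in $U$. Note that $L\cap\lambda^\perp$ contains
roots.

\begin{mydef}
A \emph{supersingular lattice} is a $\Z$-lattice $N\subset L$ such that
$N[1/p]=L$, $Q(N)\subset\Z$ and $pQ(N^\vee)\subset\Z$.
\end{mydef}

The Jordan decomposition of $N\otimes\Z_p$ and the shape of $V\otimes\Q_p$
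show that
\[
 D_N=(N^\vee/N,\,pQ)\qquad\text{and}\qquad E_N=(N/pN^\vee,\,Q)
\]
are non-degenerate, non-split quadratic spaces over $\F_p$. Their dimensions
are $2\sigma(N)$ and $22-2\sigma(N)$, where $1\le\sigma(N)\le10$. The
supersingular lattices containing $N$ are the preimages of the singular
subspaces of $D_N$. Those contained in $N$ are the preimages of the spaces
$P^\perp$, for $P\subset E_N$ singular. So all values of $\sigma$ occur in $L$,
and every supersingular K3 surface $X$ has a \emph{marking}, that is, an
isometry $\rho:L\to NS(X)[1/p]$. The group $O(V\otimes\Q_p)$ acts on the set
of supersingular lattices through their completions at $p$.

Let $I=SO(\lambda^\perp)$, a definite group over $\Q$. Let
$K^p\subset I(\A_f^p)$ be the stabilizer of $L\otimes\hat\Z^p$.

\begin{lem}\label{arith}
\begin{enumerate}[(i)]
\item We have $I(\A_f^p)=I(\Q)K^p$, and $O(L)$ is transitive on the primitive
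vectors of $L$ of square $2d$.
\item The group $\Gamma$ is discrete and cocompact in $J$. Its intersection
with $I(\Q)$ is Zariski dense in $I$ and contains an element of spinor norm $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\lambda^\perp$ is isotropic over $\Q_p$. By strong approximation
\cite[104:4]{OM}, the rational points of its spin group are dense in the
$\A_f^p$-points. Every element of $\Q_{>0}$ is a spinor norm from $I(\Q)$
\cite[101:8]{OM}. Every element of $(\hat\Z^p)^\times$ is a spinor norm from
$K^p$, because $L\cap\lambda^\perp$ splits off $U$ at each $\ell\neq p$. This
gives $I(\A_f^p)=I(\Q)K^p$ and the Zariski density. Since $p$ is a unit in
$\hat\Z^p$, it also gives an element of $I(\Q)\cap K^p$ of spinor norm $p$.
Discreteness and cocompactness hold because $\lambda^\perp$ is definite.

Let $\lambda'\in L$ be primitive of square $2d$. Choose $g\in SO(V)$ with
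$g\lambda'=\lambda$. By Eichler's criterion \cite[Prop.\ 3.3]{GHS}, the vectors
$\lambda$ and $\lambda'$ are conjugate under $SO(L\otimes\Z_\ell)$ for each
$\ell\ne p$. Hence $gL=hL$ for some $h\in I(\A_f^p)$. We may take $h\in I(\Q)$,
and then $h^{-1}g\in O(L)$ maps $\lambda'$ to $\lambda$.
\end{proof}

\subsection{The Rapoport--Zink space}

Let $G=SO(\Lambda\otimes\Z_p)$, let $\mu$ be the cocharacter with weights
$(1,0^{20},-1)$, and let $b\in B(G,\mu)$ be basic. The quadratic isocrystal of
$b$ is $V\otimes\Qb$, with the Frobenius $\Phi$ acting on the second factor. A
$W$-lattice $H$ in it is \emph{special} if it is even and self-dual and
$(H+\Phi H)/H$ has length one. The integral local Shimura variety of
$(G,b,\mu)$ is the $v$-sheaf of framed $G$-shtukas bounded by $\mu$
\cite[Def.\ 25.1.1]{SW}. The following facts about it are known.

\begin{thm}\label{RZ}
This $v$-sheaf is represented by a separated formal scheme $\cR$, locally
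formally of finite type and formally smooth of relative dimension $20$ over $W$.
\begin{enumerate}[(i)]
\item The perfection of $\cR_{red}$ is the affine Deligne--Lusztig variety of
$(G,b,\mu)$. Its $k$-points $x$ correspond to the special lattices $H_x$.
\item The generic fibre $\cM$ has an \'etale period map $\pi$ to the quadric of
isotropic lines in $V\otimes\Qb$. The image of $\pi$ carries a quadratic
$\Q_p$-local system, whose fibre at a classical point is the crystalline
representation of the filtered isocrystal. The space $\cM$ parametrizes the
even self-dual $\Z_p$-lattices in this local system.
\item The map $\pi$ is injective on the $W$-points lifting a given
$x\in\cR(k)$. The resulting lines all have the same reduction in $H_x/pH_x$.
\end{enumerate}
\end{thm}

Here are references that include $p=2$. Choose a rational quadratic space of
signature $(20,2)$ which is isometric to $\Lambda\otimes\Q_p$ at $p$. Its
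spinor Shimura variety has a smooth integral model \cite{Ki}, \cite{KM}, with
non-empty basic locus \cite{KMS}. By \cite[Thms.\ 1.3.2, 1.3.3]{PR1} and
\cite{GLX}, the integral local Shimura variety of $GSpin$ is representable and
formally smooth, and it embeds into the Rapoport--Zink space of a
$p$-divisible group of slope $1/2$. Its quotient by $p^\Z$ is $\cR$
\cite[\S5]{PR2}. For (i) and (ii) see \cite[\S3]{PR1} and
\cite[Lectures 23--25]{SW}. For (iii), the Dieudonn\'e module at a point over
$x$ is, up to scaling, a copy of the Clifford algebra $C(H_x)$, and a lift
with period $\ell$ has Hodge filtration $\ell\cdot C(H_x)$. This filtration
determines $\ell$, also modulo $p$. Moreover, a lift to $W$ of a connected
$p$-divisible group is determined by its Hodge filtration, for every $p$
\cite[Ch.\ IV, \S1]{Fo}.

We normalize $H_x$ to be the Frobenius pull-back of the shtuka at $x$. A
framing determines an orientation, so $\cR$ also classifies framed shtukas with
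a non-degenerate quadratic form. Hence all of $O(V\otimes\Q_p)$ acts on it. The
Kottwitz invariant gives a decomposition $\cR=\cR^+\sqcup\cR^-$, according to
the parity of the length of $H_x/(H_x\cap H_0)$ for a fixed special lattice
$H_0$. An element of $SO(V\otimes\Q_p)$ exchanges the two parts exactly when
its spinor norm has odd valuation.

Put $N_x=L\cap H_x$. For a supersingular lattice $N$, put
$Y_N=\{x:N\subset N_x\}$ and $Y_N^\pm=Y_N\cap\cR^\pm$. For odd $p$ the next
lemma is contained in \cite{Og1} and \cite{HP}, and the usual proof works for
all $p$.

\begin{lem}\label{strata}
Each $N_x$ is a supersingular lattice. The $Y_N$ form a locally finite family
of closed subsets of $\cR_{red}$. Each $Y_N^\pm$ has the same perfection as a
smooth irreducible variety of dimension $\sigma(N)-1$, and $N_x=N$ on a dense
open subset of it.
\end{lem}

\begin{proof}
Put $H^{(r)}=H_x+\dots+\Phi^rH_x$. This chain becomes stationary, say at
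$r=\sigma$, and each earlier step has length one. Hence
$H^{(r)}\cap\Phi H^{(r)}=\Phi H^{(r-1)}$ for $0<r<\sigma$. It follows that a
$\Phi$-stable lattice contained in $H^{(\sigma-1)}$ is contained in $H_x$.
This applies to $pH^{(\sigma)}$. The largest $\Phi$-stable sublattice of $H_x$
is $N_x\otimes W$, and its dual is $H^{(\sigma)}$. So the bilinear form on
$H^{(\sigma)}$ has values in $p^{-1}W$. As $H^{(\sigma)}$ is a sum of even
lattices, $pQ$ is integral on it.

On a quasi-compact subset the $H_x$ lie between two fixed lattices, which gives
local finiteness. The map $x\mapsto K_x=H_x/(N\otimes W)$ identifies $Y_N$, up
to perfection, with the variety of singular subspaces $K\subset D_N\otimes k$
such that $\dim K=\sigma(N)$ and $\dim K\cap\Phi K=\sigma(N)-1$. The sign
records the family of maximal singular subspaces to which $K$ belongs. Each of
the two parts is a smooth projective Deligne--Lusztig variety of dimension
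$\sigma(N)-1$. It is a point if $\sigma(N)=1$. Otherwise it is irreducible by
\cite[Thm.\ 2]{BR}, since $\Phi$ exchanges the two families. The last assertion
follows by comparing dimensions.
\end{proof}

\subsection{The domain}

On the smooth hypersurface $\pi^{-1}(\lambda^\perp)\subset\cM$, the vector
$\lambda$ defines a section of the local system. Let $\cM_d$ be the open and
closed part where this section is a primitive vector of the universal lattice.
By Eichler's criterion, $G(\Z_p)$ is transitive on primitive vectors of square
$2d$. Together with Witt's theorem, this identifies $\cM_d$ with the basic
local Shimura variety of $SO(\Lambda_d)$ at level
$SO(\Lambda_d)(\Q_p)\cap G(\Z_p)$. The group $J$ acts on it.

\begin{mydef}
Let $Y^\circ\subset\cR_{red}$ be the reduced locus of those $x$ for which
$\lambda$ is a primitive vector of $N_x$ and $N_x\cap\lambda^\perp$ contains no
root. It is locally closed by Lemma \ref{strata}. Let $\cM_d^\circ$ be the
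intersection of $\cM_d$ with the tube over $Y^\circ$.
\end{mydef}

Let $x\in Y^\circ(k)$, and let $\bar\lambda$ be the class of $\lambda$ in
$E_{N_x}$. Whether or not $\bar\lambda$ is singular, $\bar\lambda^\perp$
contains a maximal singular subspace of $E_{N_x}$. Hence
\begin{equation}\label{cover}
 Y^\circ=\bigcup_{\sigma(N)=10,\ \lambda\in N}(Y_N\cap Y^\circ),
\end{equation}
and each $Y_N\cap Y^\circ$ in this union is open in $Y_N$.

\section{The $p$-adic period map}

We construct the period map from prismatic cohomology and show that it
identifies deformation spaces with formal neighbourhoods in $\cR$. References
are \cite{De}, \cite{BMS} and \cite{BS}.

\subsection{Marked K3 surfaces}\label{marked}

The deformation space of a K3 surface $X$ over $k$ is
$\Def(X)=\Spf W[[t_1,\dots,t_{20}]]$. A non-trivial line bundle extends exactly
over a hypersurface which is flat over $W$. The linear part of its equation
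modulo $p$ is the class of the bundle in $H^1(X,\Omega^1)$ \cite{De},
\cite{Og1}. We also use that
\begin{equation}\label{inj}
 NS(X)\otimes k'\longrightarrow H^1(X,\Omega^1)
 \quad\text{is injective if $X$ has finite height,}
\end{equation}
over any algebraically closed field $k'$ of characteristic $p$
\cite[\S10]{GK}.

The stack $\fM_{2d}$ over $W$ is a separated Deligne--Mumford stack of finite
type \cite{Ri}. It is a flat local complete intersection of relative dimension
$19$. It is smooth in characteristic zero and, by (\ref{inj}), at all points of
finite height. The N\'eron--Severi group of a supersingular surface spans at
least $22-2\sigma\ge2$ dimensions of $H^1(X,\Omega^1)$, so the supersingular
locus has dimension at most $18$. By Serre's criterion, $\fM_{2d}$ is normal
after base change to any finite extension $\cO_F$ of $W$.

Over $\overline\fM_{2d,ss}$, the sheaf $\Pic[1/p]$ of the universal surface is
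\'etale locally constant. Indeed, let $s$ be the closed point of a strict
localization and let $\eta$ be a geometric generic point. Then
\[
 pNS(X_s)\subset pNS(X_\eta)^\vee\subset NS(X_\eta).
\]
The Picard space is unramified, so the locus where a class in $pNS(X_s)$
extends is a closed subscheme. It contains all generic points, hence it is
everything.

By Lemma \ref{arith}, the markings which send $\lambda$ to the polarization
form an \'etale $\Gamma$-torsor over $\overline\fM_{2d,ss}$. It extends
uniquely to a $\Gamma$-torsor $\tM$ over the completion of $\fM_{2d}$ along
this locus. Automorphisms of a K3 surface act faithfully on its $\ell$-adic
cohomology \cite[Thm.\ 1.4]{Ke}, hence on $NS$ in the supersingular case. So
$\tM$ is a separated formal algebraic space, and it is flat and normal.

\subsection{Construction of the period map}

\begin{prop}\label{period}
Let $A$ be a flat normal $W$-algebra, formally of finite type. A formal K3
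surface $\cX$ over $\Spf A$, with a marking $\rho$ over the reduced locus,
defines a morphism $\Spf A\to\cR$. This morphism is functorial in $A$ and
equivariant for $O(L)$. It sends a $k$-point with fibre $X$ to
$\rho^{-1}H^2_{cris}(X/W)$. It sends an $\cO_F$-point to the Hodge line
$F^2H^2_{dR}$ together with the lattice
$H^2_{\acute et}(\cX_{\bar F},\Z_p(1))$.
\end{prop}

\begin{proof}
By \cite[Prop.\ 18.4.1]{SW} it suffices to give a morphism of $v$-sheaves.
Let $(R,R^+)$ be a perfectoid pair over $k$, with an untilt
$R^{\sharp+}=W(R^+)/\zeta$ and a continuous map $A\to R^{\sharp+}$. Let
$\varpi$ be a pseudo-uniformizer such that $\varpi^\sharp$ divides $p$. Put
\[
 \HH=\varprojlim_n
 H^2_{prism}\bigl(\cX_{R^{\sharp+}/(\varpi^\sharp)^n}
 \big/(W(R^+)/[\varpi]^n)\bigr)\{1\}.
\]
The Hodge numbers of odd total degree vanish. So the Hodge--Tate comparison
and base change \cite{BS} show that $\HH$ is projective of rank $22$ over
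$W(R^+)$. Poincar\'e duality \cite{Ta} gives a perfect symmetric pairing on
$\HH$, for which Frobenius is an isometry after inverting $\zeta$.

\emph{The pairing is even.} Only $p=2$ matters. We may check this at geometric
points, so let $R^+=\cO_C$ with $C$ algebraically closed. Suppose first that
$C^\sharp$ has characteristic zero. Then
$\HH\otimes W(C)=H^2_{\acute et}(\Z_2(1))\otimes W(C)$. Any formal K3 surface
over $\cO_{C^\sharp}$ belongs to the universal deformation of its special
fibre. The generic fibre of the base is a polydisc, on which
$H^2_{\acute et}$ is a local system \cite[Thm.\ 10.5.1]{SW}. The polydisc
contains an algebraic K3 surface \cite{De}, so the pairing is even.

Suppose now that $C^\sharp=C$. For each $n$, lift the surface from
$\cO_C/\varpi^n$ to the untilt $W(\cO_C)/(p-[\varpi]^n)$. This is possible
because deformations are unobstructed. The two prisms agree modulo
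$[\varpi]^n$. Hence $\HH/[\varpi]^n$ is even for all $n$.

\emph{Frobenius has type $\mu$.} Before the twist, Frobenius modulo $\zeta$ is
the composite of the surjection $H^2_{dR}\to H^2(\cO)$ and the split injection
of $H^2(\cO)$ into Hodge--Tate cohomology \cite[\S15]{BS}. It thus has rank
one. At a geometric point, the exponents of its elementary divisors are
non-negative, and exactly one of them is zero. By duality they are symmetric
under $a\mapsto2-a$. So they are $(0,1^{20},2)$.

\emph{The framing.} After multiplication by a power of $p$, the classes
$\rho(v)$ extend over any given nilpotent thickening of the reduced locus.
Their crystalline Chern classes give a Frobenius-equivariant map
\[
 V\otimes A_{cris}(R^+/\varpi)[1/p]\longrightarrow
 \mathrm{Frob}^*\HH\otimes A_{cris}(R^+/\varpi)[1/p].
\]
It respects perfect pairings on modules of the same rank, so it is an
isomorphism. Its restriction to $\mathcal Y_{[r,\infty)}$, for large $r$, is a
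framing.

The descriptions on points are the crystalline, de Rham and \'etale comparison
theorems \cite{BMS}, \cite{BS}. These comparisons respect Chern classes
\cite{BhL}.
\end{proof}

In particular we obtain a $\Gamma$-equivariant period map $\varphi:\tM\to\cR$.

\subsection{The local Torelli theorem}

\begin{prop}\label{local}
Let $(X,\rho)$ be a marked surface over $k$ with period $x$. Then the period
map from $\Def(X)$ to the completion $\widehat\cR_x$ is an isomorphism. In
particular, $\varphi$ is surjective on complete local rings.
\end{prop}

\begin{proof}
Both sides are isomorphic to $\Spf W[[t_1,\dots,t_{20}]]$. A morphism $g$
between them satisfies $g(pu)\equiv g(0)+p\,dg(0)u \pmod{p^2}$ for
$u\in W^{20}$. So it is an isomorphism if it is surjective on $W$-points. By
Theorem \ref{RZ}(iii), it suffices to show that every isotropic line in
$H^2_{cris}(X/W)$ which lifts $F^2H^2_{dR}(X)$ is the Hodge line of a lift of
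$X$ to $W$.

Let $\omega$ generate the Hodge line over $\Def(X)$. The Hodge line of the lift
$t=pu$ is generated by
\[
 \sum_\alpha\frac{p^{|\alpha|}u^\alpha}{\alpha!}(\nabla^\alpha\omega)(0).
\]
This is a restricted power series in $u$, since $\nabla$ is topologically
quasi-nilpotent. Complete $e_0=\omega(0)$ to a hyperbolic pair $e_0,e_{21}$,
and let $e_1,\dots,e_{20}$ be a basis of its complement. The isotropic lifts
are generated by the vectors
\[
 e_0+p\sum_{i=1}^{20}z_ie_i-p^2Q\Bigl(\sum_{i=1}^{20} z_ie_i\Bigr)e_{21},
 \qquad z\in W^{20}.
\]
The map $u\mapsto z$ is given by restricted power series. Modulo $p$, only the
terms with $|\alpha|=1$ survive, together with the terms in $u_i^{2^j}$ if
$p=2$. So its reduction is an endomorphism of $\mathbb G_a^{20}$. The
differential of this endomorphism is the Kodaira--Spencer isomorphism. It is
therefore \'etale and surjective, and Hensel's lemma finishes the proof.
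\end{proof}

\section{The image of the period map}

We first determine the image on $k$-points, and then pass to the reduced locus
and the generic fibre.

\subsection{The crystalline Torelli theorem}

A \emph{chamber} of $N_x$ is a connected component of the set of
$v\in V\otimes\mathbb R$ with $v^2>0$ which are orthogonal to no root of $N_x$.

\begin{thm}\label{torelli}
Let $x\in\cR(k)$ and let $C$ be a chamber of $N_x$. Up to isomorphism there is
exactly one marked K3 surface $(X,\rho)$ over $k$ with period $x$ and ample
cone $\rho(C)$. It satisfies $\rho(N_x)=NS(X)$.
\end{thm}

For $p\geq5$ this is \cite[Thm.\ III$'$]{Og2}. For $p=3$ and $p=2$, compare
\cite{BrL} and \cite{RS}. Since we need exactly this formulation, we include a
proof for these two primes. It uses the families of torsors introduced by Artin
and Tate \cite{Ar}, and follows the inductive strategy of \cite{BrL}.

\begin{lem}\label{AT}
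Let $X\to\PP^1$ be a supersingular elliptic K3 surface over $k$, with fibre
class $f$. It is a member of a smooth proper family $(X_t)_{t\in\A^1}$ of such
surfaces with the following properties.
\begin{enumerate}[(i)]
\item The fibration $X_0$ has a section, and some $X_t$ has none.
\item The sheaf $\Pic[1/p]$ is constant. The lattices $f^\perp\subset NS(X_t)$
and the classes of the fibre components do not depend on $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_0$ be the Jacobian fibration, which is again a supersingular K3 surface.
There is a class $\alpha\in\Br(X_0\times\A^1)$ such that $t\mapsto\alpha_t$ is a
surjective homomorphism $k\to\Br(X_0)\neq0$. This is \cite[\S\S3--4]{Ar}; the
flat duality used there is proved for all $p$ in \cite{Be}.

Put $B=\PP^1\times\A^1$. The class $\alpha$ vanishes \'etale locally on $B$,
since the fibres are curves. So it defines a class in $H^1(B,\Pic)$, where
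$\Pic$ now denotes the relative Picard sheaf over $B$. The quotient of $\Pic$
by its identity component $\Pic^0$ is an extension of $\Z$ by constant
torsion-free sheaves on finitely many lines. Thus $H^1(B,\Pic/\Pic^0)=0$, and
our class comes from a $\Pic^0$-torsor.

Twist $X_0\times\A^1$ by this torsor. The fibre $X_t$ of the result is the
minimal model of the torsor with class $\alpha_t$, under the identification of
$\Br(X_0)$ with the Tate--Shafarevich group. It is a K3 surface of Picard rank
$22$. As $X$ has no multiple fibres, it is one of the $X_t$. This also proves (i).

For every geometric point $t$, including the generic one, $f^\perp$ is an
extension of the Mordell--Weil group of $X_0$ by the group generated by the
fibre components. The latter is constant, because we twisted by a group with
connected fibres. So specialization is bijective on $f^\perp$, and the
monodromy of $\Pic[1/p]$ over $\A^1$ is unipotent. This monodromy is also
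finite, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli} for $p=2,3$]
The last assertion holds because $NS(X)\otimes\Z_p$ is saturated in the
Frobenius invariants of $H^2_{cris}(1)$ \cite[Rem.\ 3.5]{De}. The reflections
in the roots of $N_x$, together with $-1$, fix $x$ and generate a group which
is transitive on chambers. So we are free to choose $C$. Write $N=N_x$. We use
induction on $\sigma=\sigma(N)$.

\emph{The case $\sigma=1$.} Let $T\subset T'$ be $A_2\subset D_4$ if $p=2$, and
$A_1^2\subset A_2^2$ if $p=3$. Then
\[
 N\cong U\oplus E_8(-1)^2\oplus T'(-1)\ \supset\
 S:=U\oplus E_8(-1)^2\oplus T(-1),\qquad S^\perp\cong T(-p).
\]
The isometries of $N$ which fix $S$ pointwise form the Weyl group of $T$. Its
reflections exchange the two points of $Y_N$. So $O(L)$ is transitive on the
points with $\sigma=1$, which proves existence. Moreover, the isometries of $N$
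which fix $x$ and fix $S$ pointwise form a group of order $m$, where $m=3$ for
$p=2$ and $m=2$ for $p=3$.

Since $S^\perp$ has no roots, we can choose $C$ so that it meets $S$. Consider
two marked surfaces with invariants $(x,C)$. The discriminant of $S$ is prime
to $p$. Hence each of them lifts to a projective surface over $W$, together
with $S$. Over $\mathbb C$, both lifts have N\'eron--Severi lattice $S$ and
transcendental lattice $T$. The lattice $T$ has an isometry reversing the
orientation, and $SO(T)$ has order $2m$ and surjects onto
$O(T^\vee/T)\cong\Z/2$. By the complex Torelli theorem there are $m$
isomorphisms between the lifts which induce the identity of $S$. They preserve
an ample class, so they specialize to $m$ distinct isomorphisms over $k$. These
induce $m$ distinct isometries of $N$ fixing $x$ and $S$. One of them is
therefore the identity.

\emph{Coordinates for $\sigma\geq2$.} We claim that $N=\bar N\oplus U(p)$, where
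the roots of $\bar N$ do not span $\bar N\otimes\Q$. Take the complement of $T'$
in the Niemeier lattice of type $E_6^4$ if $p=2$, or of type $A_{24}$ if $p=3$.
It has rank $20$, and its roots span a lattice of rank $18$. Change the sign of
the form. Let $\bar N$ be the sublattice cut out by a singular subspace of
dimension $\sigma-2$, in the way described in Section 1 for $E_N$. Then
$\bar N\oplus U(p)$ has the invariants of $N$, which proves the claim.

Let $f,f'$ be the isotropic basis of $U(p)$, and let $a,a'\in D_N$ be the
classes of $f/p,f'/p$. Consider the points $y\in Y_N(k)$ such that
\begin{equation}\label{fperp}
 N_y\cap f^\perp=N\cap f^\perp .
\end{equation}
Put $K=K_y$. Then $a\notin K$. Every singular vector of $K+\Phi K$ lies in $K$
or in $\Phi K$, so even $a\notin K+\Phi K$. We can write
\[
 K\cap a^\perp=\{w+c(w)a: w\in\bar K\},
\]
where $\bar K\subset D_{\bar N}\otimes k$ is a maximal singular subspace and $c$
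is a linear form on it. The pair $(\bar K,c)$ determines $K$. If $w$ and
$\Phi w$ both lie in $\bar K$, then $c(\Phi w)=c(w)^p$, because
$a\notin K+\Phi K$. By (\ref{fperp}), it follows that $\bar K$ contains no
non-zero $\F_p$-rational vector. Also, $\bar K\cap\Phi\bar K$ has codimension at
most one in $\bar K$. Hence $\bar K$ has a basis
$e,\Phi e,\dots,\Phi^{\sigma-2}e$, where the line $ke$ is uniquely determined
and lies in no rational hyperplane. The point $y$ is determined by $e$ and the
scalar $c(e)$.

Now suppose that such a $y$ is the period of a marked surface on which $f$ is
nef. The genus one fibration defined by $f$ is elliptic, since otherwise the
fibre components would span $\bar N\otimes\Q$. Apply Lemma \ref{AT} and extend
the marking. The generic N\'eron--Severi lattice of the family is a
supersingular lattice containing $\bar N\oplus\Z f$. If $N_y=N$ or
$N_y=N+\Z f'/p$, it has the form $\bar N\oplus\Z f\oplus\Z p^jf'$ with $j\le0$,
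and so it contains $N$. In these two cases all periods of the family lie in
$Y_N$ and satisfy (\ref{fperp}).

A map from the perfection of $\A^1$ to the complement of the rational
hyperplanes is constant, because its units are constant. So $ke$ is constant
along the family. By Lemma \ref{AT}(i), the period is not constant. Hence a
$p$-power of $c(e)$ is a non-constant polynomial in $t$.

\emph{The induction step.} Fix the $\bar K$ and $e$ belonging to $x$. The value
$c(e)=0$ corresponds to the point $x_0$ with $K_{x_0}=\bar K\oplus ka'$. Its
lattice is $N+\Z f'/p$, with invariant $\sigma-1$. By induction, $x_0$ is the
period of a marked surface on which $f$ is nef. In the associated family $c(e)$
takes every value, so $x$ is a period.

For uniqueness, choose $C$ with $f$ in its closure, and choose $v\in N\cap C$
with $p\nmid Q(v)$. Put two marked surfaces with invariants $(x,C)$ into
families as above, with parameters $t$ and $t'$. The class $v$ is positive on
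all fibre components. So for $r\gg0$ the class $v+rf$ is ample on all members
of both families. We have $p\nmid Q(v+rf)$. After dividing by an integer prime
to $p$, we may use this class in place of $\lambda$ in Section \ref{marked}.

Consider the curve of pairs $(t,t')$ at which the two values of $c(e)$ agree.
Take an irreducible component through the given pair of surfaces. It carries
two maps to $\tM$ which have the same composite with $\varphi$. Since $\varphi$
is unramified and separated, the two maps agree on an open and closed subset.
The component is finite over the line with coordinate $c(e)$, so it contains a
point over $x_0$. There the maps agree by induction. Hence they agree everywhere.
\end{proof}

\subsection{Uniformization of the moduli space}

\begin{thm}\label{unif}
The period map induces $\Gamma$-equivariant isomorphisms
$\tM_{red}\cong Y^\circ$ and $\tM^{rig}\cong\cM_d^\circ$. Hence
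$\overline\fM_{2d,ss}\cong[\Gamma\backslash Y^\circ]$ and
$\fM_{2d}^{ss}\cong[\Gamma\backslash\cM_d^\circ]$.
\end{thm}

\begin{proof}
\emph{The reduced locus.} The vector $\lambda$ lies in a chamber of $N_x$
exactly when it is orthogonal to no root. So $\tM_{red}\to Y^\circ$ is
bijective on $k$-points by Theorem \ref{torelli}. It remains to show that it is
\'etale. Fix a point $X$ with period $x$. By Proposition \ref{local}, the map of
complete local schemes is a closed immersion, and its target is reduced. By
(\ref{cover}) and Lemma \ref{strata}, the branches of the target are the
completions of the $Y_N$ with $\lambda\in N\subset N_x$ and $\sigma(N)=10$. They
have dimension $9$. We show that each of them is in the image.

The space $pN^\vee/pN_x$ has dimension $10+\sigma(N_x)\geq11$. Choose eleven
classes in $pN^\vee$ which are independent modulo $pN_x$ and which span the
maximal singular subspace $P=pN^\vee/pN_x^\vee$ of $E_{N_x}$. By adding a
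multiple of $p\lambda$, we can make one of them ample. Let $B$ be a reduced
irreducible component of the locus in $\Def(X)\otimes k$ where all eleven
extend. Then $\dim B\geq9$, and the family over $B$ is algebraizable. Let $X'$
be its geometric generic fibre.

The eleven classes are independent in $NS(X')/p$, and all their intersection
numbers are divisible by $p$. If $X'$ had finite height, (\ref{inj}) would give
a totally isotropic subspace of dimension $11$ in a non-degenerate space of
dimension $20$. So $X'$ is supersingular. The lattice $NS(X')\subset N_x$ is
then the preimage of $P'^\perp$ for some singular $P'\subset E_{N_x}$. We have
$P\subset P'^\perp$, so $P'\subset P$ by maximality. Hence $N\subset NS(X')$.
Thus $B$ lies in $\tM_{red}$ and maps into the branch $Y_N$, which it fills for
reasons of dimension.

\emph{The generic fibre.} The map from $\tM$ to the completion of $\cR$ along
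$Y^\circ$ is an isomorphism on reduced loci and is surjective on complete local
rings. It is therefore a closed immersion. So $\tM^{rig}$ and $\cM^\circ_d$ are
smooth closed subspaces of the tube over $Y^\circ$, and it suffices to compare
their classical points. By Proposition \ref{local}, a classical point of the
tube is a formal K3 surface $\cX$ over some $\cO_F$, with $\lambda$ primitive
and ample on the special fibre.

Suppose that $\lambda$ lifts to $\cX$. Then it is orthogonal to the Hodge line
and primitive in $\Pic(\cX_{\bar F})$. By the Kummer sequence it is primitive
in $H^2_{\acute et}(\cX_{\bar F},\Z_p(1))$. So the point lies in $\cM_d$.

Conversely, suppose that the point lies in $\cM_d$. Since $\lambda$ is
orthogonal to the Hodge line, some $p^r\lambda$ lifts to $\cX$
\cite[Thm.\ 3.8]{BO}, and $\cX$ is projective. The \'etale class of this lift
is divisible by $p^r$. By the Kummer sequence, the lift is divisible by $p^r$
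in $\Pic(\cX_F)=\Pic(\cX)$, after enlarging $F$. Hence $\lambda$ lifts.
\end{proof}

\begin{rem}
If $p\nmid2d$, a special lattice containing $\lambda$ splits off $W\lambda$.
Then $\cM_d^\circ$ is the domain $\cM_g^\circ$ of \cite{Kr} for every $g\in K^p$.
By Lemma \ref{arith}(i), each double coset in (\ref{kreutz}) has such a
representative.
\end{rem}

\section{Connectedness of the uniformizing domain}

In this section we prove Theorem \ref{thmB}. By (\ref{cover}) it is a question
about lattices. References for the finite geometry and the theta series are
\cite{BVM} and \cite{Ve}.

\subsection{The graph of components}

Call a supersingular lattice $M$ \emph{admissible} if $\lambda$ is a primitive
vector of $M$ and, in case $p\mid d$, also $\lambda\in pM^\vee$. Admissible
lattices with $\sigma=10,9,8$ are called \emph{vertices}, \emph{lines} and
\emph{quads}, respectively. For $\sigma=10$ the second condition is automatic,
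since $E_M$ is anisotropic. Two distinct vertices are \emph{adjacent} if they
are contained in a line, which is then their sum. The \emph{link} of a vertex
$N$ is the graph on the lines containing $N$, in which two lines are joined if
their sum is a quad. Put $s=p$ if $p\nmid d$, and $s=p^2$ if $p\mid d$.

\begin{lem}\label{graph}
\begin{enumerate}[(i)]
\item A line contains $s+1$ vertices. The vertices and lines contained in a
quad form a generalized quadrangle with $p+1$ lines through each vertex.
\item The links are regular and mutually isomorphic. On functions of mean zero,
the eigenvalues of their averaging operator are at most $\eta=1/514$. For
$p=2$, a link has at least $261630$ elements.
\item The group $J$ is transitive on vertices, and the graph of vertices is
connected.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The admissible sublattices of an admissible $M$ correspond to the singular
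subspaces of $\bar\lambda^\perp\subset E_M$. If $p\nmid d$, then $\bar\lambda$
is non-singular. If $p\mid d$, then $\bar\lambda=0$. For a line we obtain a
conic or an elliptic quadric surface. For a quad we obtain the duals of the
quadrangles $Q(4,p)$ and $Q^-(5,p)$.

(ii) The lines containing $N$ correspond to certain singular points of
$\PP(D_N)$. If $p\nmid d$, all singular points occur. If $p\mid d$, let $a\ne0$
be the class of $\lambda/p$ in $D_N$. Then the singular points of
$\PP(a^\perp)$ other than $[a]$ occur, and $a$ is singular exactly when
$p^2\mid d$. So the link is the collinearity graph of a polar space of rank $r$
and order $(p,t)$, as follows:
\[
\begin{array}{c|c|c|c}
 & \text{quadric} & (r,t) & \text{size of the link for }p=2\\ \hline
 p\nmid d & Q^-(19,p) & (9,p^2) & 511\cdot1025\\
 p\,\|\,d & Q(18,p) & (9,p) & 511\cdot513\\
 p^2\mid d & Q^-(17,p) & (8,p^2) & 2\cdot255\cdot513
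\end{array}
\]
In the last case each point is replaced by $p$ pairwise non-adjacent points,
which only adds zeros to the spectrum of the averaging operator. By
\cite[\S2.2]{BVM}, the collinearity graph has degree
$p(p^{r-1}-1)(tp^{r-2}+1)/(p-1)$, and its other eigenvalues are $p^{r-1}-1$ and
$-tp^{r-2}-1$. So the second eigenvalue of the averaging operator is
\[
 \frac{p-1}{p(tp^{r-2}+1)}\le\frac{p-1}{p(p^8+1)}\le\frac1{514}.
\]

(iii) For a vertex $N$, the lattice $N^\vee\otimes\Z_p$ with the form $pQ$ is
isometric to $U^9\oplus A\oplus A(p)$, where $A$ is the norm form of
$\Z_{p^2}$. The vector $\lambda/p$ is primitive in the dual of this lattice. By
Eichler's criterion, its orbit is determined by its norm and its class in the
discriminant group. That group is $E_N\cong\F_{p^2}$, and the class has norm $d$
modulo $p$. The elements of $\Z_{p^2}$ of norm one act transitively on such
classes. Hence $J$ is transitive on vertices.

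The criterion also lets us move $\lambda$ into the complement of one copy of
$U$. So there are isotropic vectors $e,e'\in N^\vee\otimes\Z_p$ which are
orthogonal to $\lambda$ and satisfy $e\cdot e'=1/p$. For $u\in\Q_p^\times$, let
$\tau(u)\in J$ multiply $e$ by $u$ and $e'$ by $u^{-1}$, and fix their
complement. Its spinor norm is $u$. The vertex $\tau(p)N$ is adjacent to $N$.

Let $J'$ be the stabilizer of the connected component of $N$. It is open, and
it contains all $\tau(u)$ and the reflection exchanging $e$ and $e'$.
Conjugating by powers of $\tau(p)$, we see that $J'$ contains the unipotent
radicals of the stabilizers of $\Q_pe$ and $\Q_pe'$. These generate the kernel
of the spinor norm in $I(\Q_p)$. Hence $J'=J$.
\end{proof}

\subsection{A spectral gap}

By Lemmas \ref{arith} and \ref{graph}, the group $\Gamma$ acts on vertices,
lines and quads with finite stabilizers and finitely many orbits. We average an
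invariant function on such a $\Gamma$-set over the orbits, with weights
proportional to the inverse orders of the stabilizers. For an equivariant map
whose fibres have constant finite size, this average can be computed by first
averaging over the fibres.

Let $\mathcal H$ be a real Hilbert space with an orthogonal action of $\Gamma$.
The equivariant functions $\psi$ from the vertices to $\mathcal H$ form a Hilbert
space, in which $\|\psi\|^2$ is the average of $|\psi(N)|^2$. Let
$\Delta\psi(N)$ be the mean of $\psi(N)-\psi(N')$ over the vertices $N'$
adjacent to $N$. The operator $\Delta$ is bounded and self-adjoint. The average
$e_1$ of $|\psi(N)-\psi(N')|^2$ over adjacent pairs equals
$2\langle\Delta\psi,\psi\rangle$. Since the graph is connected, $\ker\Delta$
consists of the constant functions with value in $\mathcal H^\Gamma$.

\begin{prop}\label{gap}
Let $\psi_0$ be the orthogonal projection of $\psi$ to $\ker\Delta$. Then
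\[
 \langle\Delta\psi,\psi\rangle\geq0.49\,\|\psi-\psi_0\|^2 .
\]
\end{prop}

\begin{proof}
Consider the triples $(N,N',N'')$ such that $N+N'$ and $N+N''$ are lines which
are joined in the link of $N$. Let $e_2$ be the average of
$|\psi(N')-\psi(N'')|^2$ over these triples. We estimate $e_2$ in two ways.

First group the triples by the quad $N+N'+N''$. In a quadrangle, two
non-collinear vertices have exactly $p+1$ common neighbours. So $(N',N'')$ is
uniformly distributed over the non-collinear pairs, while $(N,N')$ is uniformly
distributed over the collinear pairs. The collinearity graph has degree
$s(p+1)$, and its other eigenvalues are $\theta=s-1$ and $\theta=-p-1$. Its
complement has degree $s^2p$ and eigenvalues $-1-\theta$. On the
$\theta$-eigenspace, the ratio of the mean squared differences over
non-collinear and over collinear pairs is therefore
\[
 \frac{1+(1+\theta)/(s^2p)}{1-\theta/(s(p+1))}.
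\]
This equals $1+1/p$ for the first eigenvalue and $1-1/s$ for the second. Hence
\begin{equation}\label{upper}
 e_2\le(1+1/p)\,e_1 .
\end{equation}

Next group the triples by $N$. For a line $M\supset N$, let $g(M)$ be the mean of
$\psi(N)-\psi(N')$ over the $s$ other vertices $N'\subset M$. The mean of $g$
over the link is $\Delta\psi(N)$. By convexity, the average of $|g|^2$ over all
pairs $(N,M)$ is at most $e_1$. By Lemma \ref{graph}(ii), the average of
$\langle g(M),g(M')\rangle$ over joined pairs is at most
$\|\Delta\psi\|^2+\eta e_1$. Expanding the square in the definition of $e_2$
gives
\begin{equation}\label{lower}
 e_2\geq2e_1-2\|\Delta\psi\|^2-2\eta e_1 .
\end{equation}

Together, (\ref{upper}) and (\ref{lower}) give
\[
 \|\Delta\psi\|^2\geq(1-1/p-2\eta)\langle\Delta\psi,\psi\rangle
 \geq0.49\,\langle\Delta\psi,\psi\rangle
\]
for all $\psi$. So the spectrum of the non-negative operator $\Delta$ does not
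meet the interval $(0,0.49)$.
\end{proof}

\subsection{Counting roots}

For a supersingular lattice $M$, let $\mathrm{Rt}(M)$ be the finite set of roots
of $M\cap\lambda^\perp$. A simply laced root system of rank at most $21$ has at
most $840$ elements, and one of rank at most $24$ has at most $1104$. The
extreme cases are $D_{21}$ and $D_{24}$.

\begin{lem}\label{four}
An even positive definite lattice of rank $21$ has at most $125460$ vectors of
square $4$.
\end{lem}

\begin{proof}
By the Hasse--Minkowski theorem, the lattice embeds into $E_8^3\otimes\Q$, since
the codimension is three. It is then contained in a maximal even lattice $\Pi$.
Maximal lattices form a single genus \cite[91:2]{OM}, so $\Pi$ is unimodular.
Let $\Pi_m$ be the set of its vectors of square $m$, and put $r_m=|\Pi_m|$. The
theta series of $\Pi$ has weight $12$, which gives $r_4=196560-24r_2$.

Let $y(v)$ be the squared length of the projection of $v$ to the
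three-dimensional complement of our lattice. The polynomials
\[
 y-\tfrac18|v|^2,\qquad y^2-\tfrac5{14}\,y\,|v|^2+\tfrac{15}{728}|v|^4
\]
are harmonic on $\mathbb R^{24}$. Their theta series are cusp forms of level one
and of weights $14$ and $16$. So the first vanishes, and the second is a
multiple of $q+216q^2+\cdots$. This means that
\[
 \sum_{\Pi_m}y=\frac{m\,r_m}8,\qquad
 \sum_{\Pi_4}y^2-\frac5{13}r_4=216\Bigl(\sum_{\Pi_2}y^2-\frac5{52}r_2\Bigr).
\]
On $\Pi_2$ we have $0\le y\le2$, so $\sum_{\Pi_2}y^2\le r_2/2$. The number of
$v\in\Pi_4$ with $y(v)=0$ is therefore at most
\[
 \sum_{\Pi_4}\Bigl(1-\frac y2\Bigr)^2\le\frac{31r_4+1134r_2}{52}
 =117180+\frac{15}2r_2\le125460.\qedhere
\]
\end{proof}

\begin{prop}\label{few}
Let $N$ be any vertex. Among the lines $M\supset N$, the proportion with
$\mathrm{Rt}(M)\neq\mathrm{Rt}(N)$ is less than $0.24$.
\end{prop}

\begin{proof}
Such a line equals $N+\Z\delta$ for a root $\delta\in N^\vee\cap\lambda^\perp$.
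The roots $\pm\delta$ give the same line.

Let $p$ be odd. Consider the admissible lattices $M'\supset N$ of index $p^8$.
They exist by the table in Lemma \ref{graph}. By Witt's theorem for $D_N$, every
line containing $N$ lies in the same number of them. Each $M'$ contains
$(p^8-1)/(p-1)\geq3280$ such lines, and $\mathrm{Rt}(M')$ consists of at most
$420$ pairs $\pm\delta$. So the proportion is at most $420/3280<0.24$.

Let $p=2$. The lattice $N^\vee\cap\lambda^\perp$ with the form $-2Q$ is even and
positive definite of rank $21$, and the roots become vectors of square $4$. By
Lemmas \ref{four} and \ref{graph}(ii), the proportion is at most
$62730/261630<0.24$.
\end{proof}

\subsection{The connected components}

\begin{thm}\label{conn}
Each of $Y^\circ\cap\cR^+$ and $Y^\circ\cap\cR^-$ is non-empty, of pure
dimension $9$, and connected in codimension one. The two corresponding parts of
$\cM_d^\circ$ are non-empty and geometrically connected, and $\Gamma$ exchanges
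them.
\end{thm}

\begin{proof}
Call a vertex $N$ \emph{minimal} if $|\mathrm{Rt}(N)|$ is as small as possible.
Suppose that $N$ is minimal and that $M\supset N$ is a line with
$\mathrm{Rt}(M)=\mathrm{Rt}(N)$. Every vertex $N'\subset M$ satisfies
$\mathrm{Rt}(N')\subset\mathrm{Rt}(N)$. So equality holds, and $N'$ is minimal.
These pairs $(N,N')$ generate an equivalence relation on the minimal vertices,
whose classes we call \emph{clusters}. The set $\mathrm{Rt}(N)$ is constant on a
cluster.

We claim that there is only one cluster. Let $\mathcal A$ be a $\Gamma$-orbit of
clusters, and let $m\in(0,1]$ be the average of the characteristic function of
their union. Take $\mathcal H=\ell^2(\mathcal A)$. Let $\psi(N)$ be the basis
vector of the cluster of $N$ if $N$ belongs to a cluster in $\mathcal A$, and
let $\psi(N)=0$ otherwise. Then
\[
 \|\psi\|^2=m,\qquad\|\psi_0\|^2=m^2/|\mathcal A|,
\]
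where the second expression is zero if $\mathcal A$ is infinite. By Proposition
\ref{few}, we have $\langle\Delta\psi,\psi\rangle\le0.24\,m$. Proposition
\ref{gap} now gives
\[
 \frac m{|\mathcal A|}\geq1-\frac{0.24}{0.49}>\frac12 .
\]
So $|\mathcal A|=1$ and $m>1/2$. Two different orbits cannot both satisfy
$m>1/2$, and the claim follows.

The set of roots of the unique cluster is finite and stable under $\Gamma$. By
the Zariski density in Lemma \ref{arith}, it is empty. Thus there are vertices
without roots, and any two of them are joined by a chain of lines without roots.

By (\ref{cover}) and Lemma \ref{strata}, the irreducible components of
$Y^\circ\cap\cR^\pm$ are the sets $Y_N^\pm\cap Y^\circ$, where $N$ is a vertex
without roots. They have dimension $9$. If $M$ is a line without roots, then
$Y_M^\pm\cap Y^\circ$ has dimension $8$ and lies in $Y_N^\pm$ for each vertex
$N\subset M$. This proves the first assertion.

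By Theorem \ref{unif}, $\tM$ has two connected components. They remain flat,
normal and connected over every $\cO_F$, by Section \ref{marked}. A connected,
flat and normal formal scheme has connected generic fibre
\cite[\S\S7.3--7.4]{dJ}. Finally, an element of $\Gamma\cap I(\Q)$ of spinor
norm $p$ exchanges $\cR^+$ and $\cR^-$.
\end{proof}

\begin{cor}\label{final}
We have $\fM^{ss}_{2d}\cong[\Gamma^+\backslash\Omega]$. For $n\geq3$ prime to
$p$, the space $M^{ss}_{2d,n}$ is a finite disjoint union of copies of the
geometrically connected space $\Gamma^+(n)\backslash\Omega$. The locus
$\overline\fM_{2d,ss}$ is non-empty, of pure dimension $9$, and connected in
codimension one.
\end{cor}

\begin{proof}
The first and last assertions follow from Theorems \ref{unif} and \ref{conn}. A
marking identifies $H^2_{\acute et}(X,\hat\Z^p(1))$ with $L\otimes\hat\Z^p$. So
the level-$n$ structures on marked surfaces form a constant finite set with an
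action of $\Gamma^+$. The stabilizer of each of its elements is $\Gamma^+(n)$,
which is torsion-free for $n\geq3$.
\end{proof}

\subsection{Symmetries of the domain}

\begin{prop}\label{symm}
The stabilizer $\Sigma$ of $\cM_d^\circ$ in $J$ is discrete and contains
$\Gamma$ with finite index.
\end{prop}

\begin{proof}
Since $\tM$ is flat, every point of $Y^\circ(k)$ is the specialization of a
point of $\cM_d^\circ$. So $\Sigma$ is the stabilizer of $Y^\circ(k)$, and it is
closed in $J$. Its Lie algebra is normalized by $\Gamma$. By Zariski density it
is an ideal in the simple Lie algebra of $J$. Hence $\Sigma$ is discrete or open.

Suppose that $\Sigma$ is open. Since $\Gamma$ is cocompact, $\Sigma$ then has
finite index in $J$. So it contains all unipotent elements, and hence the kernel
of the spinor norm in $I(\Q_p)$. This kernel is transitive on the vectors of
square $-2$ in $\lambda^\perp\otimes\Q_p$.

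By the proof of Theorem \ref{conn}, there is an $x\in Y^\circ(k)$ such that
$M=N_x$ is a line. The lattice $M\cap\lambda^\perp$ surjects onto
$\bar\lambda^\perp\subset E_M$. Indeed, choose $u\in M^\vee$ with
$u\cdot\lambda=1$, and replace a lift $v$ by $v-(v\cdot\lambda)u$. The space
$\bar\lambda^\perp$ contains a hyperbolic plane. By Hensel's lemma,
$(M\cap\lambda^\perp)\otimes\Z_p$ contains a vector of square $-2$. Some
$g\in\Sigma$ maps this vector to a root of $L\cap\lambda^\perp$. That root lies
in $N_{gx}$, so $gx\notin Y^\circ$, a contradiction.

Hence $\Sigma$ is discrete, and its cocompact subgroup $\Gamma$ has finite index.
\end{proof}

\end{document}
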